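\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title{A short computation of subgroup distortion in 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen and Sun proved that a finitely generated subgroup of a finitely generated $3$-manifold group has linear, quadratic, exponential or double exponential distortion, and they determined which case occurs. We give a short proof of both statements that does not use the earlier computation for surface subgroups. The lower bounds come from one conjugation, and the upper bounds from one linear recursion along a geodesic.
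\end{abstract}

\maketitle

\section{Introduction}

An element of a finitely generated subgroup $H$ of a finitely generated group $G$ has two word lengths, $|h|_H$ and $|h|_G$. The \emph{distortion}
\[
\Delta_H^G(n)=\max\{\,|h|_H : h\in H,\ |h|_G\le n\,\}
\]
records how much larger the first can be than the second. This paper concerns the following problem.

\begin{prob}\label{prob}
Compute $\Delta_H^G$ when $G$ is the fundamental group of a $3$-manifold.
\end{prob}

For geometric manifolds the only deep case is the hyperbolic one, which is settled by the tameness and covering theorems \cite{Agol04,CG06,Can96}. The non-geometric case was solved in three stages. Hruska and Nguyen \cite{HN19} treated horizontal surfaces in graph manifolds. Nguyen \cite{Ngu19} extended this to immersed $\pi_1$-injective surfaces in non-geometric manifolds. Nguyen and Sun \cite{NS20} then reduced arbitrary subgroups to surfaces, and obtained the following answer to Problem~\ref{prob}.

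\begin{thm}[Nguyen--Sun]\label{general}
Let $G$ be a finitely generated $3$-manifold group and $H<G$ a finitely generated subgroup. Then $\Delta_H^G$ is equivalent to one of $n$, $n^2$, $2^n$, $2^{2^n}$.
\end{thm}

Their precise result is phrased in terms of Sun's \emph{almost fiber surface} $\Phi(H)$, which is assembled from pieces along \emph{gluing circles} (see Section~\ref{sec:surface}). Recall that a subgroup is \emph{separable} if it is closed in the profinite topology.

\begin{thm}[Nguyen--Sun]\label{precise}
Let $M$ be a compact orientable irreducible $3$-manifold whose boundary is a possibly empty union of tori. Assume that its torus decomposition is nontrivial and that it is not a Sol manifold. Let $H<G=\pi_1(M)$ be finitely generated. Assign to each component $S$ of $\Phi(H)$ a function $f_S$ as follows.
\begin{enumerate}
\item If $S$ has a geometrically infinite piece, then $f_S=2^n$ when $\pi_1(S)$ is separable in $G$, and $f_S=2^{2^n}$ when it is not.
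\item If $S$ has no such piece but has a gluing circle, then $f_S=n^2$ when $\pi_1(S)$ is separable in $G$, and $f_S=2^n$ when it is not.
\item Otherwise $f_S=n$.
\end{enumerate}
Then $\Delta_H^G$ is equivalent to the fastest growing $f_S$, and is linear if $\Phi(H)$ is empty.
\end{thm}

In \cite{NS20} the condition in (2) reads ``at least two pieces''. A piece glued to itself has to be counted twice there, since the distortion does not change when $S$ is replaced by a double cover. Our wording makes this explicit.

The main technical step of \cite{NS20} is the next statement. Here it is a by-product.

\begin{cor}\label{cor}
The function $\Delta_H^G$ is equivalent to the maximum of $n$ and the functions $\Delta_{\pi_1(S)}^G$, where $S$ runs over the components of $\Phi(H)$.
\end{cor}

Nguyen and Sun prove Corollary~\ref{cor} by constructing a Scott core and modifying paths in two successive reductions. They then invoke \cite{Ngu19}, and through it \cite{HN19}, for a class of surfaces slightly wider than the one treated there. The proof below replaces this whole chain and uses no result of these three papers.

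The idea is that two independent growth rates determine the distortion. Let $t$ point in the direction transverse to a component of $\Phi(H)$. The first rate is the size of the exponents $N$ for which $t^N$ lies within distance $n$ of $H$. It is linear or exponential in $n$, according to the spirality of the component. The second is the growth of $t^Nat^{-N}$ in $H$ for suitable $a\in H$. It is linear in $N$ for a Dehn twist and exponential for a pseudo-Anosov map. If $t^N=hg$ with $h\in H$ and $g$ short, then
\[
g\,a^n g^{-1}=h^{-1}\,(t^Nat^{-N})^n\,h
\]
is short in $G$ and long in $H$. This gives every lower bound. For the upper bound we leave a geodesic of $\widetilde M$ as it is, and only estimate how far from $H$ it crosses each decomposition plane.

Our argument computes the distortion in terms of spirality. Sun's separability criterion \cite{Sun20}, on which the original proof also depends, serves only to restate the answer in terms of separability. Theorem~\ref{general} does not need it.

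\subsection{Overview}
Section~\ref{sec:prelim} lists the background results. Section~\ref{sec:surface} describes $\Phi(H)$ and its spirality in the Bass--Serre tree. Section~\ref{sec:main} contains the computation, and Section~\ref{sec:end} deduces the statements above.

\subsection{Acknowledgements}
Several ideas are taken from earlier work. Spirality is due to Rubinstein--Wang \cite{RW98}, Liu \cite{Liu17} and Sun \cite{Sun20}, and Lemma~\ref{log} is a metric form of Liu's description of it by partial dilatations. Following a height that is rescaled at each plane goes back to the upper bounds in \cite{HN19,Ngu19}. Nguyen \cite{Ngu26} has recently used heights and horizontal subtrees for linearly growing free-by-cyclic groups, following the overall strategy of \cite{NS20}. The use of two transverse fibers in Lemma~\ref{gate}, the shortening argument in Lemma~\ref{vertex}, and the argument for Lemma~\ref{central} all have counterparts in \cite{NS20}. Conjugating $a^n$ by $t^n$ is the classical way to distort the fiber of a mapping torus; compare \cite{Ger94}.

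\section{Preliminaries}\label{sec:prelim}

This section fixes notation and states the results that we quote. We write $A\lesssim B$ if $A\le\kappa B$, where the constant $\kappa$ depends only on $M$, $H$ and the choices made for them. The value of $\kappa$ may change from line to line.

\begin{defn}
For nondecreasing functions, $f\preceq g$ means that $f(n)\le\kappa g(\kappa n+\kappa)+\kappa n+\kappa$ for some $\kappa$. The functions are \emph{equivalent}, written $f\sim g$, if $f\preceq g\preceq f$. A subgroup is \emph{undistorted} if its distortion is equivalent to $n$.
\end{defn}

Distortion is unchanged by passing to finite index subgroups. For finitely generated groups $J<H<G$, we have $\Delta_J^G\preceq\Delta_H^G$ if $J$ is undistorted in $H$, and $\Delta_J^G\sim\Delta_J^H$ if $H$ is undistorted in $G$. Retracts are undistorted. So are all finitely generated subgroups of finitely generated abelian groups and of fundamental groups of compact surfaces.

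The \emph{stable length} $\tau_H(h)=\lim_k|h^k|_H/k$ is a conjugacy invariant, and $|h^n|_H\ge n\,\tau_H(h)$. If $J$ is undistorted in $H$, then $\tau_J\lesssim\tau_H$ on $J$.

\begin{thm}\label{tame}
Let $\Gamma$ be the fundamental group of an orientable hyperbolic $3$-manifold of finite volume, and let $\Lambda<\Gamma$ be finitely generated.
\begin{enumerate}
\item If $\Lambda$ is geometrically finite, it is undistorted \cite[Corollary~1.6]{Hru10}.
\item Otherwise a subgroup $F<\Lambda$ of index at most two is the fiber group of a fibered finite cover, with group $F\rtimes\gen t<\Gamma$ \cite{Agol04,CG06,Can96}.
\end{enumerate}
\end{thm}

In case (2) the monodromy is pseudo-Anosov, so it stretches essential curves exponentially \cite{FLP}. Thus there are $a\in F$ and $\lambda>1$ with
\begin{equation}\label{pA}
\tau_F(t^Nat^{-N})\gtrsim\lambda^N\qquad(N\ge1).
\end{equation}
This remains true if $t$ is replaced by an element of $Ft^j$ with $j\ge1$. Since the distortion of $F$ in $F\rtimes\Z$ is at most exponential, $\Delta_\Lambda^\Gamma\sim2^n$.

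We also use three classical facts. Finitely generated Fuchsian groups are geometrically finite. Every limit point of a geometrically finite group is conical or bounded parabolic \cite{Bow93}. A finitely generated subgroup of a free group is a free factor of a finite index subgroup \cite{Hall49}.

\begin{thm}[Kapovich--Leeb]\label{KL}
If $M$ is as in Theorem~\ref{precise}, the groups of its decomposition tori are undistorted in $\pi_1(M)$.
\end{thm}

Indeed, by \cite{KL98} there is a bilipschitz homeomorphism, respecting the decompositions, from $\widetilde M$ to the universal cover of a compact nonpositively curved manifold, where the decomposition planes are flats.

\begin{lem}\label{central}
Let $Z\cong\Z$ be central in $G$, with $G/Z$ the fundamental group of a compact surface. Every finitely generated $H<G$ satisfies $\Delta_H^G\preceq\Delta_{H\cap Z}^G$.
\end{lem}

\begin{proof}
Let $h\in H$ with $|h|_G\le n$. The image of $H$ in $G/Z$ is undistorted, so $h=h'z$ with $h'\in H$, $|h'|_H\lesssim n$ and $z\in H\cap Z$. Then $|z|_G\lesssim n$, and the claim follows.
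\end{proof}

Now let $M$ be a compact orientable $3$-manifold, cut along a nonempty finite family of disjoint spheres, or, in the setting of Theorem~\ref{precise}, along its decomposition tori. Let $(X,d)$ be the universal cover with a lifted Riemannian metric. The group $G=\pi_1(M)$ acts without inversions on the dual tree $T$. A vertex $v$ corresponds to a piece $X_v$, and an edge $e$ to a \emph{wall} $X_e$. We scale $d$ so that distinct walls are at least $1$ apart. Stabilizers are denoted by subscripts.

Let $H<G$ be finitely generated. Each $G_e$ is trivial or an undistorted $\Z^2$. Hence $H_e$ is finitely generated and undistorted in $G$, and therefore in $H$. Choose an $H$-invariant subtree $T_H$ that contains an edge and has finite quotient. \emph{From now on, vertices and edges are those of $T_H$.} For each edge $e$ choose an $H_e$-orbit $Y_e\subset X_e$, with $Y_{he}=hY_e$, and put
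\[
Y_v=\bigcup_{e\ni v}Y_e,\qquad Y=\bigcup_eY_e .
\]
Then $Y_v$ consists of finitely many $H_v$-orbits, and $Y$ of finitely many $H$-orbits. Make $Y$ the vertex set of a connected $H$-invariant graph with finitely many orbits of arcs. Its path metric $d_Y$ is quasi-isometric to the word metric of $H$.

\begin{lem}\label{vertex}
For every edge $e=[v,w]$, the groups $H_v$ and $\gen{H_v,H_w}=H_v*_{H_e}H_w$ are finitely generated and undistorted in $H$.
\end{lem}

\begin{proof}
Replace each arc from $Y_{e'}$ to $Y_{e''}$, orbit by orbit, by a path through the sets belonging to the successive edges from $e'$ to $e''$. Now every arc has both ends in some $Y_u$. Add finitely many orbits of arcs so that each $Y_{e'}$ spans a connected subgraph.

Let $J$ be one of the two groups. Let $T'$ be the subtree $\{v\}$ or $J\cdot[v,w]$ respectively, and put $Y'=\bigcup_{u\in T'}Y_u$. A path in $Y$ that leaves $Y'$ through $Y_{e'}$ can only return through the same $Y_{e'}$. Since $H_{e'}$ is undistorted in $H$, the excursion can be replaced by a path in $Y_{e'}$ at most $\kappa$ times as long. So $Y'$ spans a connected, quasi-isometrically embedded subgraph, on which $J$ acts properly and cocompactly.
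\end{proof}

Taking $H=G$ shows that $G_v$ is undistorted in $G$. Thus $d$ is quasi-isometric on $X_v$ to the path metric of $X_v$.

\section{The almost fiber surface and its spirality}\label{sec:surface}

In this section and the next, $M$ and $H$ are as in Theorem~\ref{precise}. We first recall $\Phi(H)$ from \cite{Sun20,NS20}, and then describe it in the tree.

\begin{defn}
In the cover $X/H$, take a finite connected union of pieces that carries $H$. Consider those of its pieces that have nontrivial group and are either geometrically infinite covers of hyperbolic pieces, or covers of Seifert pieces in which a Seifert fibration lifts to a fibration by lines. Each deformation retracts to a compact surface that has one boundary circle on each boundary cylinder and misses the boundary planes. Whenever two of these circles lie on the same cylinder, identify them to a \emph{gluing circle}. Finally, discard the boundary-parallel annular pieces; the circles along which they were attached no longer count as gluing circles. The result is $\Phi(H)$.
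\end{defn}

There is a finite cover $M'\to M$ in which every Seifert piece is the product of a circle with a surface of negative Euler characteristic \cite[Lemma~3.1]{PW14}. Put $G'=\pi_1(M')$. Up to annular pieces, $\Phi(H\cap G')$ finitely covers $\Phi(H)$ \cite[Lemma~3.6]{Sun20}. A finite cover neither creates nor destroys geometrically infinite pieces, or gluing circles that are not boundary-parallel. Also, a subgroup $K$ is separable in $G$ exactly when $K\cap G'$ is separable in $G'$. So the functions in Theorem~\ref{precise} are unchanged, and \emph{we assume from now on that $M=M'$}.

For a Seifert vertex $v$, let $Z_v\cong\Z$ be the fiber group, so that $G_v=\Gamma_v\times Z_v$ with $\Gamma_v$ free. For a hyperbolic vertex put $Z_v=1$ and $\Gamma_v=G_v$. Distinct edges $e,e'$ at $v$ satisfy $G_e\cap G_{e'}=Z_v$. Adjacent vertices satisfy $Z_v\cap Z_w=1$, by minimality of the torus decomposition.

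We call $v$ \emph{geometrically infinite} if it is hyperbolic and $H_v$ is geometrically infinite. In that case $H_e\cong\Z$ for all $e\ni v$, and $\Delta_{H_v}^{G_v}\sim2^n$. At every other vertex $H_v$ is undistorted in $G_v$, by Theorem~\ref{tame} and Lemma~\ref{central}.

\begin{defn}
A vertex $v$ is \emph{horizontal} if it is geometrically infinite, or if it is Seifert and $H\cap Z_v=1$. An edge $e$ is \emph{horizontal} if both its ends are horizontal and $H_e\ne1$; then $H_e\cong\Z$. The horizontal vertices and edges form a forest, whose components we call \emph{horizontal trees}. A horizontal vertex is \emph{thick} if $H_v$ is nonabelian, and a horizontal edge is \emph{thick} if both its ends are.
\end{defn}

A horizontal vertex $v$ that is not thick is Seifert, and $H_v$ is cyclic. It lies on at most one horizontal edge, because $H_e\cap H_{e'}=1$ for distinct $e,e'\ni v$. Hence:
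\begin{equation}\label{short}
\text{a segment of horizontal edges, none thick, has at most three vertices.}
\end{equation}

The pieces of $\Phi(H)$ are the $H$-orbits of thick vertices, since the other horizontal vertices give annuli or nothing. Its gluing circles are the $H$-orbits of thick edges. So the components $S$ of $\Phi(H)$ correspond to the $H$-orbits of horizontal trees $C$ that contain a thick vertex, and $\pi_1(S)$ is the stabilizer $H_C$. Note that $C/H_C$ is finite.

The next lemma gives the fibered covers from which spirality is computed.

\begin{lem}\label{cover}
Let $v$ be horizontal. There is a finite index subgroup $G_v'<G_v$ containing $H_v$, and an isometric action of $G_v'$ on $\R$ in which $H_v$ fixes $0$, with the following property. For each horizontal edge $e\ni v$,
\[
G_v'\cap G_e=H_e\times\gen{t_{v,e}},
\]
where $t_{v,e}$ acts as translation by $1$. Moreover $t_{v,e}^j\in H_v\,t_{v,e'}^j$ for any two such edges and all $j\in\Z$.
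\end{lem}

\begin{proof}
Suppose $v$ is Seifert. Then $H_v<\Gamma_v\times\Z$ is the graph of a homomorphism $\psi\colon\Lambda\to\Z$, where $\Lambda$ is a free factor of a finite index subgroup $\Gamma'<\Gamma_v$. Extend $\psi$ to $\Gamma'$, put $G_v'=\Gamma'\times\Z$, and let $(g,z)$ translate by $z-\psi(g)$. A free factor contains all roots of its nontrivial elements, so $G'_v\cap G_e=H_e\times Z_v$. Take every $t_{v,e}$ to be the positive generator of $Z_v$.

Suppose $v$ is geometrically infinite, and take $F<H_v$ and $t$ from Theorem~\ref{tame}. The normalizer of $F$ in $G_v$ contains $H_v$ and $t$, and is virtually cyclic modulo $F$. Replace $t$ by a positive power that generates a normal subgroup of this quotient and preserves each boundary circle of the fiber. Put $G_v'=\gen{H_v,t}$, so that $G_v'/F=\gen t\rtimes(H_v/F)$. Let $t$ translate by $1$, and let each element of $H_v/F$ act by the sign with which it conjugates $t$. The stabilizer of $0$ is $H_v$. Since $t$ preserves each boundary circle, we can choose $t_{v,e}\in Ft\cap G_e$. An element of $G_v'\cap G_e$ commutes with $t_{v,e}$, so it is an integer translation, and hence lies in $H_e\times\gen{t_{v,e}}$. Finally, $t_{v,e}^j$ and $t_{v,e'}^j$ both lie in $Ft^j$.
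\end{proof}

We make these choices at one vertex in each $H$-orbit and transport them by $H$.

\begin{defn}
For a horizontal edge $e=[v,w]$, put
\[
m(v,e)=[G_e:G_v'\cap G_e],\qquad \xi(v,w)=m(v,e)/m(w,e).
\]
For any two vertices of a horizontal tree $C$, let $\xi(v,w)$ be the product of these ratios along the segment from $v$ to $w$. Then $\xi$ is $H$-invariant and $\xi(u,w)=\xi(u,v)\xi(v,w)$. It follows that $s(\gamma)=\xi(v,\gamma v)$ is a homomorphism $H_C\to\Q_{>0}$, independent of $v\in C$. The tree $C$ is \emph{aspiral} if $s$ is trivial, and \emph{spiral} otherwise.
\end{defn}

If $C$ is aspiral, then $\xi(v,w)$ depends only on the $H_C$-orbits of $v$ and $w$, so $\xi$ is bounded on $C$.

The number $m(v,e)$ is the degree with which a boundary torus of $X_v/G_v'$ covers a decomposition torus. So $s$ is the spirality character of Liu and Sun, in its expression by covering degrees \cite[Section~4.2]{Liu17}, \cite[Section~3.3]{Sun20}.

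\begin{thm}[{Sun \cite[Theorem~1.3]{Sun20}}]\label{sun}
A finitely generated subgroup $K$ of infinite index in $G$ is separable if and only if its spirality character is trivial on every component of $\Phi(K)$.
\end{thm}

\section{Distortion is determined by spirality and monodromy}\label{sec:main}

For a horizontal tree $C$, define $f_C$ by the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c}
 & C\text{ aspiral} & C\text{ spiral}\\ \hline
C\text{ has a geometrically infinite vertex} & 2^n & 2^{2^n}\\
C\text{ has no such vertex, but has a thick edge} & n^2 & 2^n\\
C\text{ has neither} & n & \text{impossible}
\end{array}
\]
In the last row $\xi$ is bounded by \eqref{short}, so $C$ is aspiral. Let $f$ be the fastest growing of $n$ and the functions $f_C$. The goal of this section is the following theorem.

\begin{thm}\label{technical}
$\Delta_H^G\sim f$.
\end{thm}

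\subsection{Preparation}\label{prep}\

{\bf Step I: Coordinates.}
Realize $\Gamma_v$ as a cusped lattice acting on $\mathbb H^2$ or $\mathbb H^3$. Let $\Omega_v$ be the complement of an invariant family of disjoint horoballs, one at each parabolic point, with its path metric. Identify $X_v$ equivariantly with $\Omega_v\times\R$ or $\Omega_v$. A bar denotes projection to $\Omega_v$ or to $\Gamma_v$.

We also identify each wall $X_e$ with $G_e\otimes\R=\R^2$, so that $G_e=\Z^2$ acts by translations and $Y_e=H_e$. These identifications are quasi-isometries. There are finitely many $H$-orbits of pairs $(v,e)$, so constants that depend only on such an orbit can be taken uniform.

{\bf Step II: Subdividing a geodesic.}
This step applies equally to a splitting along spheres. Put
\[
D_v(r)=\max\{\,d_Y(y,y') : y,y'\in Y_v,\ d(y,y')\le r\,\}.
\]
There are finitely many such functions. Since $Y_v$ is a finite union of $H_v$-orbits and $G_v$ is undistorted, $D_v\preceq\Delta_{H_v}^{G_v}$.

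Fix an edge $e_0$ and a point $o\in Y_{e_0}$. To bound $\Delta^G_H$ from above, we must bound $d_Y(o,ho)$ for $h\in H$ with $d(o,ho)\le n$. We may assume $he_0\neq e_0$, as $H_{e_0}$ is undistorted. Let $e_0,\dots,e_k=he_0$ be the successive edges from $e_0$ to $he_0$, and let $v_i=e_{i-1}\cap e_i$. Take a geodesic from $x_0=o$ to $x_k=ho$, and for $0<i<k$ let $x_i$ be its first point on $X_{e_i}$. Set
\[
\ell_i=d(x_{i-1},x_i),\qquad r_i=d(x_i,Y_{e_i}).
\]
Then $\ell_i\ge1$, $\sum\ell_i\le n$ and $r_0=r_k=0$. Choosing a point of $Y_{e_i}$ nearest to each $x_i$ gives
\begin{equation}\label{sum}
d_Y(o,ho)\le\sum_{i=1}^kD_{v_i}(r_{i-1}+\ell_i+r_i).
\end{equation}

\subsection{Two lemmas on walls}
The first lemma controls $r_i$ when $e_i$ is not horizontal.

\begin{lem}\label{gate}
Let $e^-,e,e^+$ be consecutive edges of a segment, with $e$ not horizontal. For $x\in X_e$ and $x^\pm\in X_{e^\pm}$,
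\[
d(x,Y_e)\lesssim d(x^-,x)+d(x,x^+).
\]
\end{lem}

\begin{proof}
Let $v=e^-\cap e$ and $w=e\cap e^+$.

{\bf Claim:} If $v$ is not geometrically infinite, then $d(x,Z_vY_e)\lesssim d(x^-,x)$.

Use the upper half-space model in which the horosphere $P=\overline{X_e}$ is at height $1$, so that $\Omega_v$ lies below $P$. The vertical projection $\pi\colon\Omega_v\to P$ is $1$-Lipschitz. Every other boundary horosphere has Euclidean diameter at most $1$, and so does its projection.

We first check that $\pi(\overline{Y_v})$ lies in a bounded neighborhood of $\overline{Y_e}$. The group $\Lambda=\overline{H_v}$ is geometrically finite. Its stabilizer of $\infty$ is the translation group $\overline{H_e}$; let $V$ be the linear span of these translations. It suffices to show that each orbit $\Lambda q\subset\Omega_v$ projects into a bounded neighborhood of $V$. This is clear if $\infty$ is not a limit point of $\Lambda$, or if $\Lambda$ fixes $\infty$. Otherwise $\infty$ is one of at least two limit points. It is not conical, since the orbit stays below $P$, so it is bounded parabolic. The other limit points therefore lie in a closed metric neighborhood $U$ of $V$, and the convex hull of the limit set lies in the convex set $U\times(0,\infty)$. The points of $\Lambda q$ are at constant hyperbolic distance from this hull and have height at most $1$. Hence they are at bounded Euclidean distance from it, as required.

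Now pick $y\in Y_{e^-}$. In $P$, the point $\bar x=\pi(\bar x)$ is within $\kappa\,d(x^-,x)$ of $\pi(\bar x^-)$. That point is within $1$ of $\pi(\bar y)$, which is within $\kappa$ of $\overline{Y_e}$. Since $d(x^-,x)\ge1$, lifting to $X_e$ proves the claim.

The same claim holds for $w$ and $x^+$. If $v$ is not horizontal, then $H\cap Z_v$ has finite index in $Z_v$. So $Z_vY_e$ lies in a bounded neighborhood of $Y_e$, and we are done. The same applies to $w$. If both are horizontal, then $H_e=1$, so both are Seifert and $Y_e=\{0\}$. The claim bounds the distances from $x\in\R^2$ to the lines spanned by $Z_v$ and $Z_w$. These lines are distinct, so $\|x\|$ is at most a constant times the sum of the two distances.
\end{proof}

The second lemma describes the horizontal walls.

\begin{lem}\label{height}
There are \emph{height functions} $\eta_v\colon X_v\to[0,\infty)$, one for each horizontal vertex, with $\eta_{hv}(hx)=\eta_v(x)$ for $h\in H$, such that the following hold.
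\begin{enumerate}
\item $|\eta_v(x)-\eta_v(x')|\lesssim d(x,x')+1$, and $\eta_v\lesssim1$ on $Y_v$.
\item If $e=[v,w]$ is horizontal and $x\in X_e$, then
\[
d(x,Y_e)\lesssim\eta_v(x)+1\quad\text{and}\quad\eta_w(x)=\xi(v,w)\,\eta_v(x)+O(1).
\]
\item If $e,e'$ are horizontal edges at $v$, then $X_e$ lies in a bounded neighborhood of $H_vX_{e'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Using a partition of unity, choose a smooth map $\theta\colon X_v\to\R$ that is equivariant for the action of $G_v'$ in Lemma~\ref{cover}. It is Lipschitz for the path metric, because $X_v/G_v'$ is compact. Put $\eta_v=|\theta|$. This function is $H_v$-invariant, so it can be transported over the orbit of $v$, and (1) holds.

Let $c$ generate $H_e$. On $X_e$, compare $\theta$ with the linear form that is $0$ on $c$ and $1$ on $t_{v,e}$. The difference is invariant under the lattice $G_v'\cap G_e$, hence bounded. Since $|\det(c,t_{v,e})|=m(v,e)$, we get
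\[
\eta_v(x)=\frac{|\det(c,x)|}{m(v,e)}+O(1)\qquad(x\in X_e).
\]
Together with the same formula for $w$, this gives (2). For (3), note that $G_v'\cap G_e$ acts cocompactly on $X_e$ and is contained in $H_vG_{e'}$ by Lemma~\ref{cover}.
\end{proof}

\subsection{The lower bound}
We establish the two growth rates described in the introduction.

\begin{lem}\label{log}
Let $e$ be an edge of a spiral tree $C$, and let $t\in G_e$. For $N\ge2$ we can write $t^N=hg$ with $h\in H$ and $|g|_G\lesssim\log N$.
\end{lem}

\begin{proof}
Fix an end $v$ of $e$ and an element $\gamma\in H_C$ with $s(\gamma)<1$. Let $v=v_0,\dots,v_j=\gamma v$ be the segment in $C$, with edges $e_1,\dots,e_j$. Put $e_0=e$ and $e_{j+1}=\gamma e$, so that $e_i$ and $e_{i+1}$ both contain $v_i$.

Given $x=x_0\in X_e$, use Lemma~\ref{height}(3) to choose successively $x_{i+1}\in X_{e_{i+1}}$ with $d(x_i,H_{v_i}x_{i+1})\lesssim1$. Passing from $x_i$ to $x_{i+1}$ changes both $\eta_{v_i}$ and $d(\cdot,Y)$ by a bounded amount. By Lemma~\ref{height}(2), the point $x'=\gamma^{-1}x_{j+1}\in X_e$ therefore satisfies
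\[
\eta_v(x')\le s(\gamma)\,\eta_v(x)+\kappa,\qquad d(x,Y)\le d(x',Y)+\kappa .
\]
After $O(\log(2+\eta_v(x)))$ iterations of $x\mapsto x'$, the height is at most $1+\kappa/(1-s(\gamma))$, so the distance to $Y_e$ is bounded. Thus $d(x,Y)\lesssim\log(2+\eta_v(x))$ on $X_e$. Apply this to $x=t^Ny$ for a fixed $y\in Y_e$. Here $\eta_v(x)\lesssim N$, and $Y$ lies in a bounded neighborhood of $Hy$. So $d(t^Ny,hy)\lesssim\log N$ for some $h\in H$.
\end{proof}

\begin{lem}\label{twist}
Let $C$ belong to the first or second row of the table. There are $t\in G$ and $a\in H$ such that $a_N=t^Nat^{-N}$ lies in $H$ for all $N\geq 1$, and
\begin{enumerate}
\item in the first row, $\tau_H(a_N)\gtrsim\lambda^N$ for some $\lambda>1$;
\item in the second row, $\tau_H(a_N)\gtrsim N$.
\end{enumerate}
If $C$ has an edge, then $t$ can be chosen to fix an edge of $C$.
\end{lem}

\begin{proof}
(1) Let $v\in C$ be geometrically infinite. The fiber group $F<H_v$ is undistorted in $H$ by Lemma~\ref{vertex}, so \eqref{pA} gives the estimate. If $C$ has an edge, it has an edge $e\ni v$, and we take $t=t_{v,e}$.

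(2) Let $e=[v,w]$ be thick, with $H_e=\gen c$. The group $H_eZ_w$ has finite index in $G_e$, so it contains a nontrivial $t\in Z_v$. Write $t=c^jz$ with $z\in Z_w$. Then $j\ne0$, since $Z_v\cap Z_w=1$. In the nonabelian free groups $H_v$ and $H_w$, choose $b\in H_v$ and $b'\in H_w$ that do not commute with $c$. Put $a=bb'$. Since $t$ commutes with $b$, and $z$ commutes with $b'$ and $c$,
\[
a_N=b\,c^{jN}\,b'\,c^{-jN}.
\]
The groups $\gen{b,c}$ and $\gen{b',c}$ are free of rank two. By normal forms in $J=H_v*_{\gen c}H_w$, the elements $b,b',c$ freely generate a subgroup of $J$, in which $a_N$ has stable length $2|j|N+2$. Now $J$ is the group of a compact surface, obtained by gluing compact cores of $\Omega_v/H_v$ and $\Omega_w/H_w$ along the boundary circle representing $c$. So $\gen{b,b',c}$ is undistorted in $J$, and hence in $H$ by Lemma~\ref{vertex}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{technical}, lower bound]
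Take $C$, $t$ and $a$ as in Lemma~\ref{twist}. Put $N=n$ if $C$ is aspiral, and $N=2^n$ if it is spiral. Then $t^N=hg$ with $h\in H$ and $|g|_G\lesssim n$: take $h=1$ in the first case, and use Lemma~\ref{log} in the second. The element
\[
g\,a^ng^{-1}=h^{-1}(a_N)^n\,h\in H
\]
has length $O(n)$ in $G$, and length at least $n\,\tau_H(a_N)$ in $H$. By Lemma~\ref{twist}, $\Delta_H^G\succeq f_C$ in all four cases.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{technical}, upper bound]
We estimate the sum in \eqref{sum}. Cut the sequence $v_1,\dots,v_k$ into blocks at the edges $e_i$ that are not horizontal. For a block $v_p,\dots,v_q$, put
\[
L=\ell_{p-1}+\ell_p+\dots+\ell_{q+1},
\]
where $\ell_0=\ell_{k+1}=0$. The block has at most $L$ vertices, and the numbers $L$ of all the blocks add up to at most $3n$. Lemma~\ref{gate} and $r_0=r_k=0$ give
\[
r_{p-1}+r_q\lesssim L .
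\]
If $v_p$ is not horizontal, then $p=q$ and $D_{v_p}$ is at most linear, so the block contributes $O(L)$ to \eqref{sum}.

Otherwise the block lies in a horizontal tree $C$. Put $u_i=\eta_{v_i}(x_i)$ for $p\le i\le q$. The point $x_p$ is within $r_{p-1}+\ell_p$ of $Y_{v_p}$, so Lemma~\ref{height} gives
\[
u_p\lesssim L,\qquad u_{i+1}\le\xi(v_i,v_{i+1})\,u_i+\kappa\,\ell_{i+1}\quad(p\le i<q).
\]
Let $\Xi\ge1$ be the maximum of $\xi(v_j,v_i)$ over $p\le j\le i\le q$. By induction,
\[
u_i\le\xi(v_p,v_i)\,u_p+\kappa\sum_{p<j\le i}\xi(v_j,v_i)\,\ell_j\lesssim\Xi L .
\]
By Lemma~\ref{height}(2), $r_i\lesssim\Xi L$ for $p\le i<q$. So the block contributes at most
\[
\sum_{i=p}^qD_{v_i}(\kappa\,\Xi L).
\]
Three things govern this sum.
\begin{itemize}
\item It has at most $L$ terms, and by \eqref{short} at most three if $C$ has no thick edge.
\item The factor $\Xi$ is at most $2^{\kappa L}$, and is bounded if $C$ is aspiral.
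\item Each $D_{v_i}$ is at most exponential, and is at most linear if $C$ has no geometrically infinite vertex.
\end{itemize}
Comparing with the table, the sum is at most $\kappa f_C(\kappa L)$.

Thus every block contributes at most $\kappa f(\kappa L)$. The functions $n$, $n^2$, $2^n$, $2^{2^n}$ are superadditive on $[1,\infty)$, so $d_Y(o,ho)\le\kappa f(3\kappa n)$.
\end{proof}

\section{Distortion in arbitrary 3-manifold groups}\label{sec:end}

It remains to deduce the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{precise} and Corollary~\ref{cor}]
Pass to the finite cover of Section~\ref{sec:surface}. A horizontal tree without thick vertices has $f_C=n$. Any other horizontal tree $C$ corresponds to a component $S$ of $\Phi(H)$, and the three rows of the table correspond to the three cases of Theorem~\ref{precise}.

The group $K=H_C=\pi_1(S)$ has the same vertex and edge stabilizers on $C$ as $H$ does, and the pieces of $X/K$ indexed by $C/K$ carry $K$. Hence $\Phi(K)=S$. Moreover $K$ has infinite index in $G$, because $K_v$ has infinite index in $G_v$ for $v\in C$. By Theorem~\ref{sun}, $K$ is separable exactly when $C$ is aspiral. So $f_S=f_C$, and Theorem~\ref{precise} follows from Theorem~\ref{technical}.

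Applying Theorem~\ref{precise} to $\pi_1(S)$ gives $\Delta_{\pi_1(S)}^G\sim f_S$, which proves the corollary.
\end{proof}

For Theorem~\ref{general} we also need the closed geometric manifolds, where the arguments are standard.

\begin{lem}\label{geometric}
If $G$ is the group of a closed geometric $3$-manifold and $H<G$ is finitely generated, then $\Delta_H^G$ is linear, quadratic or exponential.
\end{lem}

\begin{proof}
We pass to finite covers freely. For $S^3$, $S^2\times\R$ and $\mathbb E^3$, the group $G$ is then abelian. For $\mathbb H^3$, use Theorem~\ref{tame} and \eqref{pA}.

For $\mathbb H^2\times\R$, $\widetilde{SL}_2$ and Nil, the group $G$ is a central extension as in Lemma~\ref{central}. In the first two cases $Z$ is undistorted: it is a direct factor in the first, and the translation number quasimorphism is nonzero on it in the second. So $H$ is undistorted. In the Nil case $G/Z=\Z^2$ and $Z$ is quadratically distorted. If $H\cap Z=1$ or $H$ has finite index, then $H$ is undistorted. Otherwise $H$ has cyclic image in $\Z^2$, so it is abelian. Then $H\cap Z$ is undistorted in $H$, and Lemma~\ref{central} gives $\Delta_H^G\sim\Delta_{H\cap Z}^G\sim n^2$.

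For Sol, $G=\Z^2\rtimes_A\Z$ with $A$ Anosov. The length $|z|_G$ of $z\in\Z^2$ is comparable to $\log(1+\|z\|)$. For the upper estimate, write $z$ as a sum of two lattice points near the two eigenlines, and contract each by repeatedly applying $A^{\pm1}$ and making a bounded correction. So every nontrivial $H<\Z^2$ is exponentially distorted. If $H\not<\Z^2$, then $H\cap\Z^2$ is invariant under a nonzero power of $A$, so it has rank $0$ or $2$. Then $H$ injects into $G/\Z^2$ or has finite index, and is undistorted in either case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $G=\pi_1(M)$. By Scott's core theorem \cite{Sco73} and passage to a double cover, we may assume that $M$ is compact and orientable. If $\partial M\neq\varnothing$, the double of $M$ retracts onto $M$, so $G$ is undistorted in the group of the double. We may therefore assume that $M$ is closed.

Suppose $M$ is prime. By geometrization (see \cite{AFW15}), it is geometric or satisfies the hypotheses of Theorem~\ref{precise}. So Lemma~\ref{geometric} or Theorem~\ref{technical} applies.

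Otherwise, cut $M$ along the spheres of a prime decomposition and use the notation of Section~\ref{sec:prelim}. Each $G_v$ is the group of a closed prime manifold, and $H_v$ is finitely generated. So each $\Delta_{H_v}^{G_v}$ is equivalent to one of the four functions; let $f$ be the fastest growing one that occurs. Lemma~\ref{vertex} gives $f\preceq\Delta_H^G$. The walls are now spheres of bounded diameter, so the numbers $r_i$ in \eqref{sum} are bounded. Hence
\[
d_Y(o,ho)\le\sum_i\kappa f(\kappa\ell_i)\le\kappa f(\kappa n),
\]
and $\Delta_H^G\sim f$.
\end{proof}

\end{document}
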